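\documentclass[11pt,reqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}
\title{Parity and leading terms for elliptic curves with a $p$-isogeny}
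\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve with a $p$-isogeny over a number field, the $p$-parity theorem of \v{C}esnavi\v{c}ius expresses the parity of the $p^\infty$-Selmer rank through local signs. In cyclotomic Iwasawa theory this parity is the order of vanishing modulo $2$ of a characteristic polynomial. We show that for odd $p$ the isogeny also determines the leading coefficient modulo squares, when both curves have vanishing $\mu$-invariant and two mild local conditions hold. Over any number field, this coefficient is the $p$-adic regulator times a sign and explicit local factors. This gives a local criterion, invisible to the root number, for $\Sha$ to be infinite over the cyclotomic $\Z_p$-extension. Over $\Q$, using the Birch and Swinnerton-Dyer formula in rank zero, we deduce the $p$-adic Birch and Swinnerton-Dyer formula modulo squares in every rank for isogenies of Greenberg--Vatsal type.
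\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. The Birch and Swinnerton-Dyer conjecture (BSD) predicts both the order of vanishing and the leading coefficient of $L(E/K,s)$ at $s=1$. Modulo $2$, the order should be governed by the root number $w(E/K)$, a product of local signs. Writing $\rk_p(E/K)$ for the $\Z_p$-corank of $\Sel_{p^\infty}(E/K)$, one arrives at

\begin{conj}[$p$-parity conjecture]
$(-1)^{\rk_p(E/K)}=w(E/K)$.
\end{conj}

Completing work of T.~and V.~Dokchitser \cite{DD08,DD11} and of Coates, Fukaya, Kato, and Sujatha \cite{CFKS10}, \v{C}esnavi\v{c}ius proved

\begin{thm}[{\cite[Theorem 1.4]{Ces16}}]\label{parity}
If $E$ has a $K$-rational isogeny of degree $p$, then $(-1)^{\rk_p(E/K)}=w(E/K)$.
\end{thm}

In cyclotomic Iwasawa theory the $L$-function is replaced by an element of $\Q_p((t))^\times$. Its class modulo squares consists of two pieces of information: the order of vanishing modulo $2$, and the leading coefficient modulo squares. Theorem \ref{parity} computes the first. Our goal is to show that the isogeny also computes the second.

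\subsection{The setup}\label{setup}
Let $p$ be odd and let $\phi\colon E\to E'$ be an isogeny of degree $p$ over $K$. Let $K_\infty/K$ be the cyclotomic $\Z_p$-extension. Fix a generator $\gamma$ of $\Gamma=\Gal(K_\infty/K)$ and put $t=\gamma-1$, so that $\Lambda=\Z_p[[\Gamma]]=\Z_p[[t]]$. Let $X(E)$ be the Pontryagin dual of $\Sel_{p^\infty}(E/K_\infty)$.

Put $r=\rk_p(E/K)$. Let $\Reg$ be the determinant of the $p$-adic height pairing on the $r$-dimensional space $(\varprojlim\Sel_{p^n}(E/K))\otimes\Q_p$, normalized as in \S\ref{height}. It is an element of $\Q_p$ defined up to nonzero squares, and it is $1$ if $r=0$.

Let $\Sigma$ be the set of places of split multiplicative reduction and let $s=\#\Sigma$. For $v\in\Sigma$, let $q_v\in K_v^\times$ be the Tate parameter and let $g_v$ be the number of places of $K_\infty$ above $v$. Our local factor is
\[
z_v=\frac{\kappa_v(q_v)}{g_v},\qquad\text{where}\quad
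\kappa_v(y)=\frac{1}{\log_p\cyc(\gamma)}\cdot
\begin{cases}\log_p|y|_v,& v\nmid p,\\ \log_pN_{K_v/\Q_p}(y),& v\mid p.\end{cases}
\]
If $v\nmid p$, then $z_v=-u_vc_v$, where $c_v$ is the Tamagawa number and $u_v$ is the $p$-adic unit $\log_p(Nv)/(g_v\log_p\cyc(\gamma))$. Throughout the paper we impose two local conditions:
\begin{enumerate}[label=(\roman*)]
\item if $p=3$, then $E$ has Kodaira type IV or IV$^*$ at no place $v\nmid 3$;
\item $z_v\neq0$ for those $v\in\Sigma$, if any, that lie above $p$.
\end{enumerate}

\begin{thm}[\S\ref{proofmain}]\label{main}
Suppose that
\begin{equation}\tag{F}\label{F}
X(E)\text{ and }X(E')\text{ are finitely generated over }\Z_p.
\end{equation}
Let $f\in\Z_p[t]$ be the monic characteristic polynomial of $t$ on $X(E)\otimes\Q_p$. Then $(-1)^r=(-1)^s=w(E/K)$, the number $m=\frac12(\deg f+\sum_{v\in\Sigma}g_v)$ is an integer, and for some $x\in\Q_p^\times$,
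\[
f=x^2\cdot(-1)^m\Reg\cdot\prod_{v\in\Sigma}z_v\cdot t^r+O(t^{r+1}).
\]
\end{thm}

If $\Reg\neq0$, as is conjectured, the theorem amounts to the single identity
\begin{equation}\label{identity}
f=(-1)^m\Reg\cdot\prod_{v\in\Sigma}(z_vt)\quad\text{in }\Q_p((t))^\times/\Q_p((t))^{\times2}.
\end{equation}
The $t$-adic valuation of \eqref{identity} is the parity statement $r\equiv s\bmod 2$, and we use Theorem \ref{parity} to identify $(-1)^s$ with $w(E/K)$. The factor $z_vt$ thus refines the local root number $-1$ at $v$. The new information is the quadratic character of the unit part of the leading coefficient.

\begin{rem}\label{scope}
Theorem \ref{main} does not cover every curve of Theorem \ref{parity}. Condition \eqref{F} says that both modules are torsion with $\mu=0$, which rules out potentially supersingular reduction above $p$. The condition on $E'$ cannot be dropped: for $E=X_1(11)$, $K=\Q$, and $p=5$, one has $X(E)=0$ \cite[\S5]{Gre99}, yet $r=0$ and $s=1$.
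\end{rem}

One consequence needs no hypothesis on $\mu$. Put $p^*=(-1)^{(p-1)/2}p$ and, if $s$ is even,
\[
z(E/K)=(-1)^{\frac12\sum_{v\in\Sigma}g_v}\prod_{v\in\Sigma}z_v.
\]

\begin{cor}[\S\ref{proofcor}]\label{sha}
Suppose that $s$ is even, that $\rk_p(E/K)=0$, and that $E(K_\infty)$ has finite rank. If neither $z(E/K)$ nor $p^*z(E/K)$ is a square in $\Q_p$, then $\Sha(E/K_\infty)[p^\infty]$ or $\Sha(E'/K_\infty)[p^\infty]$ is infinite.
\end{cor}

Unlike the growth caused by unequal $\mu$-invariants (see \cite{DD15}), this occurs even when \eqref{F} holds and $w(E/K)=1$; see Example \ref{example}.

\bigskip
\noindent{\large\it Implications for the $p$-adic Birch and Swinnerton-Dyer conjecture}
\medskip

Let $K=\Q$ and suppose that $E$ has good reduction at $p$, which is then ordinary. We say that $\phi$ is of \emph{Greenberg--Vatsal type} if one of the two characters occurring in $E[p]$ is odd and unramified at $p$. This holds either for $E$ or for its twists by negative discriminants prime to $p$. Let $L_p(E)\in\Lambda$ be the $p$-adic $L$-function of Mazur and Swinnerton-Dyer (\S\ref{Lp}). Mazur, Tate, and Teitelbaum \cite{MTT86} conjectured that its leading term is
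\[
(1-\alpha^{-1})^2\cdot\frac{\#\Sha(E/\Q)}{\#E(\Q)_{\mathrm{tors}}^2}\cdot\Reg\cdot\prod_\ell c_\ell\cdot t^r,
\]
where $\alpha$ is the unit root of Frobenius and $\Reg$ is computed on a Mordell--Weil basis. The order of a finite $\Sha(E/\Q)$ is a square, so the following is their formula modulo squares.

\begin{thm}[\S\ref{proofan}]\label{bsd}
If $\phi$ is of Greenberg--Vatsal type, then, whatever the value of $r$,
\[
L_p(E)=x^2\cdot\Reg\cdot\prod_\ell c_\ell\cdot t^r+O(t^{r+1})\quad\text{for some }x\in\Q_p^\times.
\]
\end{thm}

Modulo $p$ the regulator disappears from the formula.

\begin{thm}[\S\ref{proofan}]\label{unit}
Suppose that $\phi$ is of Greenberg--Vatsal type. Let $bt^\lambda$ be the first term of $L_p(E)$ whose coefficient is a unit, and put $m=\frac12(\lambda+\sum_{\ell\in\Sigma}g_\ell)$. Then
\[
\Big(\frac bp\Big)=\Big(\frac{-1}p\Big)^{m}\prod_{\ell\in\Sigma}\Big(\frac{-u_\ell}p\Big)\prod_{\ell\notin\Sigma}\Big(\frac{c_\ell}p\Big).
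\]
\end{thm}

These two theorems use the BSD formula for one auxiliary twist of analytic rank $0$, which we take from the preprint \cite{OAI26}. Without that input we obtain them up to the square class of the analytic order of $\Sha$ of this twist (Theorem \ref{relative}). We do not treat isogenies of the other parity.

\bigskip
\noindent{\large\it The strategy of proof of Theorem \ref{main}}
\medskip

We treat multiplicative places like ordinary places above $p$. This enlarges the Selmer complex over $\Lambda$ and makes it exactly self-dual, so it is given by a skew-hermitian matrix $A$. We have $\det A=Uf^\dagger$, where $U$ is an unknown unit and $f^\dagger$ is an explicit multiple of $f$. Expanding $\det A$ at $t=0$ relates $U(0)$ to the regulator. Modulo $p$, the kernel of $\phi$ provides a self-orthogonal submodule of the cokernel of $A$, which forces $U(0)$ to be $(-1)^m$ times a square. Comparing the two gives the theorem.

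\subsection{Progress to date}
Later work on parity has widened the class of curves or representations, for instance to all elliptic curves over totally real fields \cite{Nek18,GM22} and to many Hilbert modular forms \cite{BKNO25}. It concerns the rank modulo $2$. At good ordinary primes, the leading coefficient of $f$ was computed up to a $p$-adic unit by Schneider \cite{Sch85} and Perrin-Riou \cite{PR92}, assuming finiteness of $\Sha[p^\infty]$. With the main conjecture at Eisenstein primes \cite{GV00,CGS25,KY24}, this gives the formula of Mazur, Tate, and Teitelbaum up to a unit. In analytic rank at most $1$ the unit is determined by \cite{PR87} and the BSD formula. For curves with a $p$-isogeny we know of no earlier general result on it in higher rank.

We borrow several ideas. Selmer complexes and the description of heights by Bockstein maps are due to Nekov\'a\v{r} \cite{Nek06}, and the use of skew-hermitian matrices to Mazur and Rubin \cite{MR05}. Extra generators at split multiplicative places come from \cite{MTT86,MT87}. Reduction modulo an Eisenstein prime is the method by which Greenberg and Vatsal \cite{GV00} compute $\deg f$. The view that the square class is the next invariant after the root number is that of Abdurrahman and Venkatesh \cite{AV23}, who work over function fields.

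\subsection{The contents of the paper}
In \S\ref{S2} we set up the extended Selmer complex and its height pairing. The linear algebra is in \S\ref{S3}. The isogeny is put to use in \S\ref{S4}, where we prove Theorem \ref{main} and Corollary \ref{sha}. In \S\ref{S5} we follow both sides of the $p$-adic BSD formula through quadratic twists and prove Theorems \ref{bsd} and \ref{unit}.

\subsection{Conventions}
We write $\Omega=\Lambda/p=\F_p[[t]]$, $F=\F_p((t))$, and $\iota$ for the involution $\gamma\mapsto\gamma^{-1}$. A complex of $\Omega$-modules is \emph{torsion} if it becomes acyclic over $F$. We write $T=T_pE$, $V=T\otimes\Q_p$, and $W=E[p^\infty]$. The characters occurring in $E[p]$ are $\psi$ and $\omega\psi^{-1}$, where $\omega$ is the mod $p$ cyclotomic character. For elements of $\Q_p$, or of $\F_p$, the notation $a\sim b$ means that $a=x^2b$ for some nonzero $x$. A sign is \emph{universal} if it depends only on conventions and not on $E$, $K$, $p$, or a place.

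\section{The extended Selmer complex}\label{S2}

Until the end of \S\ref{S4} we assume that $E$ is not potentially supersingular at any place above $p$. This follows from \eqref{F}, because such a place forces $X(E)$ to have positive $\Lambda$-rank \cite[Theorem 1.7]{Gre99}.

\subsection{The local conditions}\label{local}
Let $S$ consist of the places above $p$ and $\infty$ and the places of bad reduction, and let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $S$. For finite $v\in S$ we define a direct summand $T_v^+\subset T$ stable under the decomposition group.
\begin{enumerate}[label=(\alph*)]
\item If $v\mid p$, or if the reduction at $v$ is multiplicative, then $T_v^+$ is the summand of rank $1$ given by the formal group or the Tate parametrization over an extension where $E$ is semistable.
\item If $v\nmid p$ and the reduction is additive, then $T_v^+=0$.
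\end{enumerate}
We put $T_v^-=T/T_v^+$ and use the same notation for $V$, $W$, and $E[p]$.

In case (a), $T_v^+$ is its own annihilator for the Weil pairing. In case (b), the inertia invariants of $E[p]$ are isomorphic to the $p$-torsion of the geometric component group, which vanishes by \S\ref{setup}\,(i). So $\ker\phi$ is ramified at $v$, and hence so are both $\psi$ and $\omega\psi^{-1}$. By local duality and the local Euler characteristic formula, these characters have no cohomology over $K_v$. By Nakayama's lemma, all the local complexes at such $v$ that appear below are acyclic. Conversely, the ramification of $\psi$ at these places implies \S\ref{setup}\,(i), so that condition passes to isogenous curves.

\subsection{Selmer complexes}\label{complexes}
Let $N$ be a $G_S$-module that is finite free over $\Z_p$ or $\F_p$, with stable direct summands $N_v^+$ at the finite $v\in S$. Let $R$ be $\Lambda$ or $\Omega$ accordingly, with $G_S$ acting through the inverse of $G_S\to\Gamma\subset R^\times$. Put
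\[
C(N)=\mathrm{Cone}\Big(\RG(G_S,N\otimes R)\to\bigoplus_{v\in S,\ v\nmid\infty}\RG(K_v,N_v^-\otimes R)\Big)[-1].
\]
We use the following results of Nekov\'a\v{r} \cite[\S\S6.3--6.7, 7.8, 8.9--8.10]{Nek06}.
\begin{enumerate}[label=(\alph*)]
\item The complex $C(N)$ is perfect and its formation commutes with reduction of the coefficients. A short exact sequence of modules that is also exact on the $N_v^+$ gives an exact triangle. The cohomology of $C(N)\otimes_R^{\mathbf L}\F_p$ lies in degrees $0,\dots,3$.
\item A perfect equivariant pairing of $N$ and $N'$ into $\Z_p(1)$ or $\F_p(1)$ under which $N_v^+\perp N_v'^+$ induces a cup product
\[
C(N)\otimes_R^{\mathbf L}C(N')^\iota\to R[-3].
\]
It is functorial, graded commutative, and compatible with reduction. It is perfect if at each $v$ either $N_v^+$ and $N_v'^+$ are exact annihilators or the local complexes are acyclic.
\item Up to $\iota$, the module $H^i(C(T))$ is Pontryagin dual to $\widetilde H^{3-i}(K_\infty,W)$, the cohomology of the analogous cone formed with $W$ over $K_\infty$.
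\end{enumerate}
By \S\ref{local}, the Weil pairing makes $C(T)$ perfectly self-dual. If $X(E)$ is finitely generated over $\Z_p$, we put
\[
f^\dagger=f\cdot\prod_{v\in\Sigma}\big((1+t)^{g_v}-1\big).
\]
Each $g_v$ is a power of $p$, so $f^\dagger\equiv t^{\deg f^\dagger}\bmod p$.

\begin{lemma}\label{char}
The module $X(E)$ is finitely generated over $\Z_p$ if and only if $C(E[p])$ is torsion. In that case $f^\dagger$ generates the characteristic ideal of $H^2(C(T))$, up to $\iota$.
\end{lemma}

\begin{proof}
With $w$ running over the finite places of $K_\infty$ above $S$, there is an exact sequence
\begin{equation}\label{ext}
H^0(K_\infty,W)\to\bigoplus_wH^0(K_{\infty,w},W_w^-)\to\widetilde H^1(K_\infty,W)\to Y\to0.
\end{equation}
Here $Y$ consists of the classes unramified outside $S$ that lie at every $w$ in the image of $H^1(K_{\infty,w},W_w^+)$. This image is the Kummer image. For $w\mid p$, that is \cite[Proposition 4.3]{CG96}. For $w\nmid p$, the Kummer image is $0$, and so is the other image: at a split multiplicative place it factors through $E(K_{\infty,w})\otimes\Q_p/\Z_p=0$ by the Tate parametrization, the nonsplit case follows by restriction to a quadratic extension, and at additive places $W_w^+=0$. Thus $Y=\Sel_{p^\infty}(E/K_\infty)$.

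The first term of \eqref{ext} is finite \cite{Rib81}. If $w\mid p$ is potentially good, then $H^0(K_{\infty,w},W_w^-)$ is finite, because finite extensions of $K_{\infty,w}$ have finite residue fields. At the other places not above $\Sigma$ this group vanishes: either \S\ref{local}\,(b) applies, or the action on $W_w^-$ is by a nontrivial quadratic character. The places above $v\in\Sigma$ contribute the dual of $\Lambda/((1+t)^{g_v}-1)$. By \S\ref{complexes}\,(c), this gives the last assertion. It also shows that $X(E)$ is finitely generated over $\Z_p$ if and only if $H^2(C(T))$ vanishes after localization at $p\Lambda$.

Finally, $H^3(C(T))$ is finite, being dual to a subgroup of $H^0(K_\infty,W)$. Hence that vanishing holds if and only if $C(E[p])\otimes F$ has no cohomology in degrees $\geq2$. By self-duality, this is equivalent to acyclicity.
\end{proof}

\subsection{The extended height pairing}\label{extended}
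Specialize $C(T)$ along $\Lambda\to\Q_p$, $t\mapsto0$, and let $\mathcal S^\dagger$ be the first cohomology of the result. Put $\mathcal S=(\varprojlim\Sel_{p^n}(E/K))\otimes\Q_p$. For $v\nmid p$ one has $H^1(K_v,V)=0$, and for $v\mid p$ the image of $H^1(K_v,V_v^+)$ is the Kummer image. Moreover, $H^0(K_v,V_v^-)$ is $\Q_p$ for $v\in\Sigma$ and $0$ otherwise. We get an exact sequence
\[
0\to\bigoplus_{v\in\Sigma}\Q_pe_v\to\mathcal S^\dagger\to\mathcal S\to0,
\]
where $e_v$ is the image of $1\in H^0(K_v,V_v^-)$. In particular, $\dim\mathcal S^\dagger=r+s$.

The sequence $0\to\Lambda/t\xrightarrow{t}\Lambda/t^2\to\Lambda/t\to0$ gives a Bockstein map $\beta$ from first to second cohomology. The pairing
\[
h^\dagger(x,y)=\pm\,\beta(x)\cup y
\]
on $\mathcal S^\dagger$ is symmetric \cite[\S\S11.1--11.2]{Nek06}. The next lemma fixes its sign.

\begin{lemma}\label{qq}
For a universal choice of the sign, the $e_v$ are mutually orthogonal and $h^\dagger(e_v,e_v)=\kappa_v(q_v)$.
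\end{lemma}

\begin{proof}
Every sign in this proof is universal. The definition of $C(T)$ gives maps
\[
\RG(K_v,T_v^-\otimes\Lambda)[-1]\to C(T)\qquad\text{and}\qquad C(T)\to\RG(K_v,T_v^+\otimes\Lambda),\quad x\mapsto x_v^+.
\]
By the construction of the cup product, they are adjoint up to sign with respect to local duality. They commute with $\beta$, which on local cohomology is cup product with $\pm\log_p\cyc/\log_p\cyc(\gamma)$. For $v\in\Sigma$ we have $V_v^+=\Q_p(1)$ and $V_v^-=\Q_p$. Local class field theory therefore gives
\begin{equation}\label{xe}
h^\dagger(x,e_v)=\pm\kappa_v(x_v^+),\qquad x_v^+\in H^1(K_v,\Q_p(1))=K_v^\times\,\widehat\otimes\,\Q_p.
\end{equation}
Now $(e_{v'})_v^+=0$ for $v'\neq v$. The class $(e_v)_v^+$ is, up to sign, that of the extension $0\to\Q_p(1)\to V\to\Q_p\to0$, which is $q_v$.
\end{proof}

\subsection{The regulator}\label{height}
The numbers $\kappa_v(q_v)=g_vz_v$ are nonzero, so the orthogonal complement of the $e_v$ maps isomorphically onto $\mathcal S$. Let $h$ be the resulting pairing on $\mathcal S$ and let $\Reg=\det h$. Then
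\begin{equation}\label{regs}
\det h^\dagger\sim\Reg\cdot\prod_{v\in\Sigma}g_vz_v.
\end{equation}

Suppose that $E$ has good reduction above $p$. By \eqref{xe}, the complement consists of the classes with $x_v^+=0$ for all $v\in\Sigma$. It is therefore the first cohomology of the Selmer complex of $V$ with $V_v^+=0$ at every $v\nmid p$, and by functoriality $h$ is the Bockstein pairing of that complex. By \cite[\S11.3]{Nek06}, $h$ is then the classical cyclotomic $p$-adic height divided by $\log_p\cyc(\gamma)$, up to a universal sign.

The sign of the classical height varies in the literature. Ours is the one for which a Tate parameter $q$ over $\Q_p$ has height $\log_pq$, as in the exceptional zero formula. The choice does not affect our results if $r$ is even or $p\equiv1\bmod4$.

\section{Skew-hermitian matrices}\label{S3}

A square matrix $A$ over $\Lambda$ or $\Omega$ is \emph{skew-hermitian} if its transpose is $-A^\iota$. The first lemma is essentially due to Mazur and Rubin \cite{MR05}.

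\begin{lemma}\label{model}
Suppose that no nonzero point of $E(K)[p]$ lies in $E[p]_v^+$ for all finite $v\in S$. Then $C(T)$ is represented by a complex $C^1\xrightarrow{d}C^2$ of finite free $\Lambda$-modules, and its cup product by a perfect sesquilinear pairing $\langle\ ,\ \rangle\colon C^2\times C^1\to\Lambda$, in such a way that the Gram matrix $A$ of $(x,y)\mapsto\langle dx,y\rangle$ is skew-hermitian.
\end{lemma}

\begin{proof}
The hypothesis says that $C(T)\otimes^{\mathbf L}\F_p$ has no $H^0$. By duality it has no $H^3$, so a minimal free model of $C(T)$ sits in degrees $1$ and $2$. Represent the cup product by a map of complexes, with components $\langle\ ,\ \rangle$ on $C^2\times C^1$ and $\langle\ ,\ \rangle'$ on $C^1\times C^2$. Compatibility with the differentials means that $\langle dx,y\rangle=\langle x,dy\rangle'$.

The Weil pairing is alternating, so this map is homotopic to the negative of its conjugate transpose. Since $p$ is odd, we may average the two and assume that $\langle x,z\rangle'=-\langle z,x\rangle^\iota$. Then $\langle dx,y\rangle=-\langle dy,x\rangle^\iota$. The pairing $\langle\ ,\ \rangle$ is perfect because a quasi-isomorphism of minimal complexes is an isomorphism.
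\end{proof}

\begin{lemma}\label{leading}
In Lemma \ref{model}, the size of $A$ is congruent to $r+s$ modulo $2$, and
\[
\det A=a\,t^{r+s}+O(t^{r+s+1})\quad\text{with }a\sim\det(\pm h^\dagger).
\]
\end{lemma}

\begin{proof}
The matrix $A(0)$ is alternating and its kernel over $\Q_p$ is $\mathcal S^\dagger$, which gives the congruence. After a change of basis over $\Q_p$, which multiplies $\det A$ by a square,
\[
A=\begin{pmatrix}tH+O(t^2)&O(t)\\ O(t)&B+O(t)\end{pmatrix},
\]
where $H$ has size $r+s$ and $B$ is alternating and invertible. By the definition of $\beta$, the matrix $H$ is the Gram matrix of $\pm h^\dagger$. The coefficient of $t^{r+s}$ in the determinant is $\det H\det B$, and $\det B$ is the square of a Pfaffian.
\end{proof}

\begin{lemma}\label{metabolic}
Let $P$ be a finite free $\Omega$-module with a skew-hermitian form whose Gram matrix $\overline A$ has nonzero determinant, and let $P^\vee\subset P\otimes F$ be the dual lattice. Suppose that $P^\vee/P$ has a submodule that is its own orthogonal complement for the induced $F/\Omega$-valued pairing. Then $P$ has even rank, and for some $k\geq0$ and $y\in\F_p^\times$,
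\[
\det\overline A=(-1)^ky^2t^{2k}+O(t^{2k+1}).
\]
\end{lemma}

\begin{proof}
The preimage $Q\subset P^\vee$ of the submodule satisfies $Q^\vee=Q$, so its Gram matrix $A_Q$ is invertible over $\Omega$. The matrix $A_Q(0)$ is alternating and invertible over $\F_p$. Hence it has even size and square determinant. If $c\in\Omega$ is the determinant of the inclusion $P\subset Q$, then $\det\overline A=cc^\iota\det A_Q$. Since $t^\iota=-t+O(t^2)$, the claim holds with $k=\ord_tc$.
\end{proof}

\section{The role of the isogeny}\label{S4}

\subsection{Two triangles}
Put $\Phi=\ker\phi$ and $\Phi'=E[p]/\Phi$, and identify $\Phi'$ with the kernel of the dual isogeny. Let $\Phi_v^+=\Phi\cap E[p]_v^+$, and let $\Phi_v'^+$ be the image of $E[p]_v^+$. At a place of type \S\ref{local}\,(a), the map $\phi$ has index $p$ on one of $T_v^+$, $T_v^-$ and is an isomorphism on the other. Accordingly, $(\Phi_v^+,\Phi_v'^+)$ is $(\Phi,0)$ or $(0,\Phi')$. The dual isogeny behaves in the opposite way on the two pieces, so $E'[p]$ induces the same local conditions. By \S\ref{complexes}\,(a), there are exact triangles
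\begin{equation}\label{triangles}
C(\Phi)\xrightarrow{i}C(E[p])\xrightarrow{j}C(\Phi')\qquad\text{and}\qquad C(\Phi')\to C(E'[p])\to C(\Phi).
\end{equation}

\begin{lemma}\label{torsion}
Condition \eqref{F} holds if and only if $C(\Phi)$ and $C(\Phi')$ are torsion.
\end{lemma}

\begin{proof}
By Lemma \ref{char}, \eqref{F} says that the middle terms of \eqref{triangles} are torsion. This certainly holds if the outer terms are. Conversely, it gives $C(\Phi')\cong C(\Phi)[1]$ and $C(\Phi)\cong C(\Phi')[1]$ over $F$. A bounded complex isomorphic to its shift by $2$ is acyclic.
\end{proof}

\begin{lemma}\label{notors}
If \eqref{F} holds, then some $p$-isogeny between curves isogenous to $E$ satisfies \eqref{F} and has a source that satisfies the hypothesis of Lemma \ref{model}.
\end{lemma}

\begin{proof}
Suppose that a nonzero point of $E(K)[p]$ lies in every $E[p]_v^+$. Let $\Phi_0$ be the subgroup it generates and let $E_1=E/\Phi_0$. Then $C(\Phi_0)=\RG(G_S,\Omega)$. Over $F$, the complex $C(E[p])$ is acyclic and none of our complexes has an $H^0$. The first triangle \eqref{triangles}, formed with $\Phi_0$, therefore gives $H^1(C(\Phi_0))\otimes F=0$. On the other hand, by Tate's global Euler characteristic formula,
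\[
\dim_FH^1(C(\Phi_0))\otimes F-\dim_FH^2(C(\Phi_0))\otimes F
\]
is the number of complex places of $K$. So $K$ is totally real and $C(\Phi_0)$ is torsion. The same triangle shows that $C(E[p]/\Phi_0)$ is torsion. By Lemma \ref{torsion}, the dual isogeny $E_1\to E$ satisfies \eqref{F}.

Repeat the argument with $E_1$, and so on. For a fixed $v\mid p$, the kernel of $E\to E_n$ is the cyclic group $W_v^+[p^n]$. If the process did not stop, two of the $E_n$ would be isomorphic by Shafarevich's theorem. We would get an endomorphism over $K$ with nontrivial cyclic kernel, which is impossible when $K$ has a real place.
\end{proof}

\begin{prop}\label{key}
If \eqref{F} holds, then $r+s$ and $\deg f^\dagger=2m$ are even, and
\[
f^\dagger=a\,t^{r+s}+O(t^{r+s+1})\quad\text{with }a\sim(-1)^m\det h^\dagger.
\]
\end{prop}

\begin{proof}
An isogeny preserves $f^\dagger$ and $r+s$ and scales $h^\dagger$ by its degree. The conclusion, which includes the evenness of $r+s$, is therefore invariant under isogenies. By Lemma \ref{notors}, we may assume that Lemma \ref{model} applies. Let $A$ be the resulting matrix.

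The module $H^2(C(T))$ is the cokernel of $d$, so $\det A$ generates its characteristic ideal. This ideal is stable under $\iota$ because $\det A^\iota=\pm\det A$. Lemma \ref{char} gives
\begin{equation}\label{U}
\det A=Uf^\dagger\quad\text{with }U\in\Lambda^\times.
\end{equation}

Let $P=C^1/p$, with Gram matrix $\overline A=A\bmod p$. The differential identifies $P^\vee/P$ with $H^2(C(E[p]))$. For a torsion perfect complex $C$ over $\Omega$ one has $H^1(C\otimes^{\mathbf L}F/\Omega)=H^2(C)$. Hence a perfect cup product between two such complexes gives a perfect $F/\Omega$-valued pairing between their groups $H^2$. For $C(E[p])$ this is, up to sign, the pairing on $P^\vee/P$ of Lemma \ref{metabolic}.

The Weil pairing puts $\Phi$ and $\Phi'$ in perfect duality, and their local conditions are exact annihilators at the places of type \S\ref{local}\,(a). By Lemma \ref{torsion}, we get a perfect pairing between $H^2(C(\Phi))$ and $H^2(C(\Phi'))$. Functoriality gives
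\[
\langle i(x),y\rangle=\langle x,j(y)\rangle\qquad\text{for }x\in H^2(C(\Phi)),\ y\in H^2(C(E[p])).
\]
Thus the orthogonal complement of the image of $i$ is the kernel of $j$. By \eqref{triangles}, this is the image of $i$ itself.

Lemma \ref{metabolic} now applies. It shows that $A$ has even size, so $r+s$ is even by Lemma \ref{leading}. Comparing it with the reduction $\det\overline A=\overline Ut^{\deg f^\dagger}$ of \eqref{U}, we find that $\deg f^\dagger=2m$ is even and that $(-1)^mU(0)$ is a nonzero square modulo $p$. By Hensel's lemma, $U(0)\sim(-1)^m$. Since $r+s$ is even, $\det(\pm h^\dagger)=\det h^\dagger$, and the claim follows from \eqref{U} and Lemma \ref{leading}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Proposition \ref{key} gives $r\equiv s\bmod 2$ and $m\in\Z$, and Theorem \ref{parity} gives $(-1)^r=w(E/K)$. The leading term of $f^\dagger/f$ at $t=0$ is $\prod_vg_v\cdot t^s$. Hence $t^r$ divides $f$, and by Proposition \ref{key} and \eqref{regs} the coefficient $f_r$ of $t^r$ satisfies
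\[
f_r\prod_{v\in\Sigma}g_v\sim(-1)^m\Reg\cdot\prod_{v\in\Sigma}g_vz_v.
\]
It remains to cancel the $g_v$. \qed

\subsection{Proof of Corollary \ref{sha}}\label{proofcor}
Suppose that both groups are finite. Then $\Sel_{p^\infty}(E/K_\infty)$ contains $E(K_\infty)\otimes\Q_p/\Z_p$ with finite index, and likewise for $E'$. Thus \eqref{F} holds and $\gamma$ has finite order on $X(E)\otimes\Q_p$. Since $r=0$, Theorem \ref{main} gives
\[
(-1)^{(\deg f)/2}f(0)\sim z(E/K).
\]
In particular $f(0)\neq0$, so $f$ is a product of, say, $k$ cyclotomic polynomials in $1+t$ of levels $p^n$ with $n\geq1$. Each has value $p$ at $t=0$ and degree $p^{n-1}(p-1)$. The left side is therefore $(p^*)^k$, contrary to the hypothesis. \qed

\begin{ex}\label{example}
The curve $y^2+xy=x^3-3x+1$ has discriminant $2^6\cdot17$ and the point $(2,1)$ of order $3$. Its reduction is split at $2$ and nonsplit at $17$. Let $E$ be its twist by a fundamental discriminant $D<0$ with $3\nmid D$, $D\equiv1\bmod8$, and $(\frac D{17})=-1$. Take $p=3$ and $\cyc(\gamma)=4$.

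The isogeny is of Greenberg--Vatsal type, so \eqref{F} holds by Theorem \ref{GV} below. We have $\Sigma=\{2,17\}$, so $w(E/\Q)=1$. Moreover, $g_2=1$, $z_2=-3$, $g_{17}=3$, and $z_{17}\equiv-1\bmod 3$, so $z(E/\Q)\sim3$. Neither $3$ nor $-9$ is a square in $\Q_3$. Under \eqref{F} the two groups in Corollary \ref{sha} are cofinitely generated of the same corank. Hence for every such $D$, either $\rk_3(E/\Q)\geq2$ or $\Sha(E/\Q_\infty)$ contains $\Q_3/\Z_3$.
\end{ex}

\section{The $p$-adic Birch and Swinnerton-Dyer formula modulo squares}\label{S5}

\subsection{The restricted setup}\label{Lp}
In this section $K=\Q$, the conductor $N$ of $E$ is prime to $p$, and $\phi$ is of Greenberg--Vatsal type. We take $\psi$ to be the character in $E[p]$ that is odd and unramified at $p$. Fixing embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$, we identify $\psi$ with a primitive Dirichlet character by the Teichm\"uller lift. By \S\ref{local}, the primes dividing its conductor $M$ are exactly the primes of additive reduction. Also, $\alpha\equiv\psi(p)\bmod p$.

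For an integer $a$ prime to $p$, let $\gamma_a\in\Gamma$ be its image. Thus $\gamma_\ell=\gamma^{g_\ell u_\ell}$ for $\ell\in\Sigma$. We view a character $\rho$ of $\Gamma$ of finite order as the Dirichlet character $a\mapsto\rho(\gamma_a)$, and we write $\tau$ for Gauss sums. Let $\Omega_E$ be the integral over $E(\mathbb R)$ of the absolute value of a N\'eron differential. For nontrivial $\rho$ of conductor $p^n$, and for the trivial character,
\[
L_p(E)(\rho)=\frac{\tau(\rho)}{\alpha^n}\cdot\frac{L(E,\overline\rho,1)}{\Omega_E},\qquad
L_p(E)(\mathbf 1)=(1-\alpha^{-1})^2\cdot\frac{L(E,1)}{\Omega_E}.
\]

Call $D$ \emph{admissible} if it is $1$ or a positive fundamental discriminant, it is prime to $2Np$, and its quadratic character satisfies $\chi_D(\ell)=1$ for all $\ell\mid M$. The twist $E^D$ then satisfies the same assumptions as $E$, since its new bad fibers have type I$_0^*$. Its minimal discriminant is $D^6\Delta$, where $\Delta$ is that of $E$, so $\Omega_{E^D}=\Omega_E/\sqrt D$.

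\begin{thm}[{\cite[Theorems 1.3 and 3.11]{GV00}, \cite[Theorem 2.10]{Vat99}}]\label{GV}
In the setup of \S\ref{Lp}:
\begin{enumerate}[label=\upshape(\alph*)]
\item Condition \eqref{F} holds, and $L_p(E)$ is $f$ times a unit of $\Lambda$.
\item There are a unit $c$ and a nonunit $\pi$ of $\overline\Z_p$ such that for every $\xi=\chi_D\rho$ with $D$ admissible and $\rho\neq\mathbf 1$,
\[
\tau(\xi)\frac{L^N(E,\overline\xi,1)}{\Omega_E}\equiv c\,\tau(\xi)\frac{L^N(\psi\overline\xi,1)\,L^N(\overline\psi\,\overline\xi,0)}{2\pi i}\pmod\pi,
\]
where the superscript $N$ indicates that the Euler factors at the primes dividing $N$ are removed.
\end{enumerate}
\end{thm}

Part (b) comes from a single congruence between the modular symbols of a cusp form and of an Eisenstein series. The unit $c$ is a ratio of periods. We do not need its value, only that it does not depend on $\xi$.

\subsection{The defect}
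Let $b$, $\lambda$, and $m$ be as in Theorem \ref{unit}, and put
\[
\delta(E)=(-1)^mb\prod_{\ell\in\Sigma}(-u_\ell)\prod_{\ell\notin\Sigma}c_\ell.
\]
This is a $p$-adic unit by \S\ref{setup}\,(i). By Theorem \ref{GV}\,(a), $\lambda=\deg f$ and the constant term of $L_p(E)/f$ is congruent to $b$ modulo $p$. Since $z_\ell=-u_\ell c_\ell$, Theorem \ref{main} gives
\begin{equation}\label{defect}
L_p(E)=a\,t^r+O(t^{r+1})\quad\text{with }a\sim\delta(E)\cdot\Reg\cdot\prod_\ell c_\ell.
\end{equation}
Theorem \ref{unit} is the assertion $\delta(E)\sim1$, and by \eqref{defect} it implies Theorem \ref{bsd}.

\begin{lemma}\label{factor}
There is a $c'\in\F_p^\times$ with the following property. For every admissible $D$ there is a nonzero $\Theta_D\in\Omega$ such that, in $\Omega$,
\[
L_p(E^D)=c'\psi(D)\,\gamma_{DM}^{-1}\,\Theta_D\Theta_D^\iota\prod_{\ell\,\|\,N}\big(1-a_\ell\chi_D(\ell)\gamma_\ell^{-1}\big),
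\]
where $a_\ell$ is $1$ or $-1$ according as the reduction of $E$ at $\ell$ is split or not.
\end{lemma}

\begin{proof}
Let $\xi=\chi_D\rho$, with $\rho\neq\mathbf 1$ of conductor $p^n$. We first evaluate the two sides of Theorem \ref{GV}\,(b) with all Euler factors in place. Since $\tau(\xi)=\chi_D(p)^n\rho(D)\sqrt D\,\tau(\rho)$ and the unit root of $E^D$ is $\chi_D(p)\alpha$,
\[
\tau(\xi)\frac{L(E,\overline\xi,1)}{\Omega_E}=\alpha^n\rho(D)\,L_p(E^D)(\rho).
\]
For an odd primitive character $\theta$ of conductor $k$ one has $L(\theta,1)/(2\pi i)=-\tau(\theta)L(\overline\theta,0)/(2k)$. We apply this to $\theta=\psi\overline\xi$ and use
\[
\tau(\psi\overline\xi)=\psi(Dp^n)\overline\xi(M)\tau(\psi)\tau(\overline\xi),\qquad\tau(\xi)\tau(\overline\xi)=Dp^n,\qquad\chi_D(M)=1.
\]
The result is
\[
\tau(\xi)\frac{L(\psi\overline\xi,1)L(\overline\psi\,\overline\xi,0)}{2\pi i}
=-\frac{\tau(\psi)}{2M}\,\psi(p)^n\psi(D)\,\overline\rho(M)\,L(\overline\psi\chi_D\rho,0)\,L(\overline\psi\chi_D\overline\rho,0).
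\]
The character $\overline\psi\chi_D$ is odd and unramified at $p$. By Iwasawa's construction of the Kubota--Leopoldt $p$-adic $L$-function \cite[Theorem 7.10]{Was97}, there is a $\Theta_D\in\Lambda$ with $\Theta_D(\rho)=L(\overline\psi\chi_D\rho,0)$ for all $\rho\neq\mathbf 1$.

Next we compare the Euler factors. At additive primes they are trivial on both sides. If $\ell\,\|\,N$, then $\{\psi(\ell),\ell\overline\psi(\ell)\}\equiv\{a_\ell,\ell a_\ell\}\bmod p$. With $y=\chi_D(\ell)\gamma_\ell^{-1}$, removing the Euler factors at $\ell$ multiplies the left side by the value at $\rho$ of $1-a_\ell y/\ell$, and the right side by that of
\[
(1-\psi(\ell)y/\ell)(1-\overline\psi(\ell)y)\equiv(1-a_\ell y/\ell)(1-a_\ell y)\bmod p.
\]

We may assume that $\pi$ divides $p$ and cancel $\alpha^n\equiv\psi(p)^n$. An integral power series whose values at all $\rho\neq\mathbf 1$ are divisible by $\pi$ has zero reduction, by Weierstrass preparation. So we obtain an identity in $\overline\F_p[[t]]$. Cancelling the nonzero elements $1-a_\ell y/\ell$ gives the stated formula, where $c'$ is the reduction of the unit $-c\tau(\psi)/(2M)$. By Theorem \ref{GV}\,(a) the left side is a nonzero element of $\Omega$. Hence $\Theta_D\not\equiv0\bmod p$ and $c'\in\F_p^\times$.
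\end{proof}

\begin{prop}\label{twist}
For every admissible $D$ one has $\delta(E^D)\sim\delta(E)$.
\end{prop}

\begin{proof}
Let $\Sigma_D$ and $\Sigma_D'$ be the sets of primes $\ell\,\|\,N$ at which $a_\ell\chi_D(\ell)$ is $1$ and $-1$, respectively. These are the split and the nonsplit multiplicative primes of $E^D$. In $\Omega$, the leading term of $1-\gamma_\ell^{-1}$ is $u_\ell t^{g_\ell}$, and that of $1+\gamma_\ell^{-1}$ is $2$. Put $k=\ord_t\Theta_D$. Since $D$ is a square modulo $M$, the value $\psi(D)$ is a square. By Lemma \ref{factor}, the invariants of $E^D$ satisfy
\[
b\sim c'(-1)^k\,2^{\#\Sigma_D'}\prod_{\ell\in\Sigma_D}u_\ell\quad\text{in }\F_p,\qquad m=k+\sum_{\ell\in\Sigma_D}g_\ell.
\]
The $g_\ell$ are odd, so the signs and the $u_\ell$ cancel in the definition of the defect:
\[
\delta(E^D)\sim c'\prod_{\ell\mid M}c_\ell(E^D)\prod_{\ell\in\Sigma_D'}2c_\ell(E^D)\prod_{q\mid D}c_q(E^D)\quad\text{in }\F_p.
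\]
We examine the three products.
\begin{enumerate}[label=(\alph*)]
\item If $\ell\mid M$, then $E^D\cong E$ over $\Q_\ell$, so the first product does not depend on $D$.
\item If $\ell\in\Sigma_D'$, then $c_\ell(E^D)$ is $2$ or $1$ according as $\ord_\ell\Delta$ is even or odd. Thus $2c_\ell(E^D)\sim2^{\ord_\ell\Delta}$.
\item If $q\mid D$, then Tate's algorithm gives $c_q(E^D)=\#E(\F_q)[2]$. This is $2$ if $(\frac\Delta q)=-1$, and it is $1$ or $4$ otherwise. So the third product is $2^e$, where
\[
(-1)^e=\prod_{q\mid D}\Big(\frac\Delta q\Big)=\chi_D(\Delta)=\prod_{\ell\,\|\,N}\chi_D(\ell)^{\ord_\ell\Delta}.
\]
\end{enumerate}
Up to squares, the last two products therefore multiply to $2^{e'}$, where
\[
(-1)^{e'}=\prod_{\ell\,\|\,N}\big(a_\ell\chi_D(\ell)\cdot\chi_D(\ell)\big)^{\ord_\ell\Delta}=\prod_{\ell\,\|\,N}a_\ell^{\ord_\ell\Delta}.
\]
This does not depend on $D$, and $D=1$ is admissible.
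\end{proof}

Admissible twists can change the root number, so curves of odd rank can also be compared with curves of rank $0$.

\begin{thm}\label{relative}
There is an admissible $D$ with $L(E^D,1)\neq0$. For every such $D$,
\[
\delta(E)\sim\frac{L(E^D,1)}{\Omega_{E^D}\prod_\ell c_\ell(E^D)}\quad\text{in }\Q_p.
\]
\end{thm}

\begin{proof}
Choose an admissible $D_0$ with $\chi_{D_0}(\ell)=-a_\ell$ for all $\ell\,\|\,N$. Then $E^{D_0}$ has no split multiplicative prime, so $w(E^{D_0}/\Q)=1$ by Theorems \ref{GV}\,(a) and \ref{main}. By \cite[Theorem B]{FH95}, some quadratic character $\chi_D$ with the same local components as $\chi_{D_0}$ at the places dividing $2Np\infty$ has $L(E^D,1)\neq0$. Such a $D$ is admissible.

If $L(E^D,1)\neq0$, then $L_p(E^D)$ has nonzero constant term. So in \eqref{defect} for $E^D$ we have $r=0$ and $\Reg=1$. The interpolation formula shows that the right side above is $\sim\delta(E^D)$, and Proposition \ref{twist} applies.
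\end{proof}

\subsection{Proof of Theorems \ref{bsd} and \ref{unit}}\label{proofan}
Take $D$ as in Theorem \ref{relative}; we saw that $\rk_p(E^D/\Q)=0$. The main theorem of \cite{OAI26} states that an elliptic curve over $\Q$ whose Selmer corank at some prime is at most $1$ has finite $\Sha$ and satisfies the full BSD formula. Hence
\[
\delta(E)\sim\frac{\#\Sha(E^D/\Q)}{\#E^D(\Q)^2}.
\]
The right side is a square, because the Cassels pairing on a finite $\Sha$ is alternating and nondegenerate. Thus $\delta(E)\sim1$, which is Theorem \ref{unit}. Theorem \ref{bsd} follows from \eqref{defect}. \qed

\end{document}
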